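\documentclass[a4paper]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand{\IFP}{\mathrm{IFP}}
\newcommand{\IFPM}{\mathrm{IFP}^{\mathrm{M}}}
\newcommand{\RIFP}{\mathrm{RIFP}}
\newcommand{\ax}{\mathcal{A}}
\newcommand{\Nil}{\mathbf{Nil}}
\newcommand{\Left}{\mathbf{Left}}
\newcommand{\Right}{\mathbf{Right}}
\newcommand{\Pair}{\mathbf{Pair}}
\newcommand{\rec}{\mathbf{rec}}
\newcommand{\False}{\mathbf{False}}
\newcommand{\isfun}{\mathbf{IsFun}}
\newcommand{\caseof}[2]{\mathbf{case}\,#1\,\mathbf{of}\,\{#2\}}
\newcommand{\tfix}[2]{\mathbf{fix}\,#1\,.\,#2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\mathrel{\mathbf{r}}}
\newcommand{\fits}{\mathrel{::}}
\newcommand{\rea}{\mathbf{R}}
\newcommand{\reah}{\mathbf{H}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\MI}{\mathbf{MI}}
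\newcommand{\MC}{\mathbf{MC}}
\newcommand{\eqdef}{\stackrel{\mathrm{Def}}{=}}

\begin{document}

\begin{frontmatter}

\title{A Short Soundness Proof for Intuitionistic Fixed Point Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Berger and Tsuiki's Soundness Theorem for the
realizability interpretation of $\IFP$, intuitionistic first-order logic with
strictly positive inductive and coinductive definitions. The theorem is obtained
in full, including open assumptions, the typing of extracted programs and the
optimization for Harrop formulas. We derive the six induction and coinduction
rules of $\IFP$ from two rules in the style of Mendler, whose eigenvariable is
declared to be Harrop exactly when the fixed point is. One recursive program
realizes both rules. Its verification involves no realizer of monotonicity and is
the same for Harrop and non-Harrop predicates.
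\end{abstract}

\begin{keyword}
Proof theory \sep realizability \sep program extraction \sep induction \sep
coinduction \sep Mendler-style recursion
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sec-introduction}

A realizability interpretation turns a constructive proof into a program,
together with a proof that the program meets its specification. That this always
succeeds is the content of a soundness theorem. Berger and Tsuiki~\cite{IFP}
proved such a theorem for \emph{Intuitionistic Fixed Point Logic}, $\IFP$, a
system for extracting programs from proofs about axiomatically given structures.
In their theorem arbitrary disjunction-free axioms are allowed, the extracted
program is typable, its correctness is provable in a formal system $\RIFP$, and
Harrop formulas are realized trivially. This paper gives a shorter proof of the
theorem, for the same logic and the same interpretation.

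The original proof is long for two reasons, both connected with the premise
$\Phi(P)\subseteq P$ of the induction rule and with its dual.
\emph{Monotonicity\/}: The realizer of induction is built from a realizer of the
monotonicity of $\Phi$, which itself needs induction if $\Phi$ contains further
fixed points. Therefore \cite{IFP} passes to a system $\IFP'$ in which
monotonicity is an additional premise.
\emph{Harrop predicates\/}: Realizability does not commute with substituting a
Harrop predicate $P$ into $\Phi$. Induction and coinduction therefore split into
four cases each, some with subcases. In mixed cases the derivation of monotonicity
has to be instantiated and interpreted anew, so the proof proceeds by induction on
the length of derivations. A calculus of six predicate transformers organizes the
verifications.

Both complications disappear if $P$ is never substituted into $\Phi$. We take as
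basic the rule that infers $\mu\Phi\subseteq P$ from a derivation of
$\Phi(X)\subseteq P$ under the assumption $X\subseteq P$, for a fresh variable
$X$, and its dual. We let $X$ count as Harrop exactly if $\mu\Phi$ is Harrop. Then
the assumption, the premise and the conclusion of the rule have realizers of the
same shape. A program for the premise, which depends on a realizer $u$ of the
assumption, becomes a program for the conclusion by recursion on $u$. To verify it
one makes a single choice of a predicate for $X$. Monotonicity is still needed to
recover the usual rules, but this is a matter of pure logic which is settled
before realizability is defined.

\emph{Related work: Mendler-style rules\/}.
Rules of this form are due to Mendler~\cite{Mendler91}. Fixed point combinators
serve as proof terms for least and greatest fixed points in the extensions of
second-order logic by Parigot~\cite{Parigot92} and Raffalli~\cite{Raffalli94}.
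The passage between conventional and Mendler-style rules by means of monotonicity
is well known, see Matthes~\cite{Matthes98} and Uustalu and
Vene~\cite{UustaluVene02}. Miranda-Perea and Gonz\'alez-Huesca~\cite{MG12} prove
adequacy of a saturated set semantics for a second-order logic with such rules.
We claim none of these ideas. What is new here, to our knowledge, is their use for
$\IFP$, and the observation that the right choice of eigenvariable removes the
case analysis caused by Harrop predicates.

\emph{Further related work\/}.
Soundness for precursors of $\IFP$ was proved in~\cite{Berger09,Berger10}, where
the realizers of (co)induction are built from map programs, and with an optimized
treatment of Harrop formulas by Berger and Petrovska~\cite{BergerPetrovska18}, see
also~\cite{Petrovska21}. Tatsuta~\cite{Tatsuta98} and
Miranda-Perea~\cite{MirandaPerea05} give realizability interpretations of monotone
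(co)inductive definitions. The closest work is of course~\cite{IFP}. Besides the
definitions, we owe to it the use of an inverse image for induction and of a
direct image for coinduction, and the use of generated subdomains in
Lemma~\ref{lem-typed}. None of its lemmas is assumed.

\emph{Overview of the paper\/}.
\emph{Section~\ref{sec-ifp}} recalls $\IFP$ and reduces it to the two
Mendler-style rules. \emph{Section~\ref{sec-realizability}} recalls the
interpretation and proves its basic properties.
\emph{Section~\ref{sec-soundness}} states and proves the Soundness Theorem and
describes the extracted programs. \emph{Section~\ref{sec-conclusion}} concludes.

\section{Intuitionistic fixed point logic}
\label{sec-ifp}

\subsection{The formal system $\IFP$}
\label{sub-ifp}

Fix a many-sorted first-order language. \emph{Formulas} $A,B$ are built from
equations and applications $P(\vec t)$ by $\land,\lor,\to,\forall,\exists$.
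\emph{Predicates} $P,Q$ are predicate variables, predicate constants, abstractions
$\lambda\vec x\,A$, and fixed points $\mu\Phi$ and $\nu\Phi$. Here
$\Phi=\lambda X\,Q$ is an \emph{operator}: $X$ and $Q$ have the same arity and $Q$
is \emph{strictly positive (s.p.)} in $X$, that is, $X$ does not occur free in the
premise of an implication in $Q$. We write $\Phi(P)$ for $Q[P/X]$ and
$(\lambda\vec x\,A)(\vec t)$ for $A[\vec t/\vec x]$. The symbols
$\subseteq,\equiv,\cap,\cup$ have their pointwise meaning, $\Box$ ranges over
$\mu,\nu$, and $\Diamond$ over $\forall,\exists$. By an \emph{expression} $E$ we
mean a formula or a predicate, and we treat formulas as nullary predicates where
convenient. Bound variables are renamed freely.

The system $\IFP(\ax)$ has a set $\ax$ of closed formulas as axioms, the natural
deduction rules for the connectives and quantifiers, and reflexivity and
congruence for equality. The minor premises of $\lor$-elimination are $A\to C$ and
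$B\to C$, and that of $\exists$-elimination is $\forall x\,(A\to B)$. Fixed points
obey the \emph{closure} and \emph{coclosure} axioms
\[\Phi(\mu\Phi)\subseteq\mu\Phi,\qquad\nu\Phi\subseteq\Phi(\nu\Phi)\]
and six rules, namely ordinary, strong and half-strong \emph{induction} and
\emph{coinduction}:
\begin{gather*}
\frac{\Phi(P)\subseteq P}{\mu\Phi\subseteq P}\qquad
\frac{\Phi(P\cap\mu\Phi)\subseteq P}{\mu\Phi\subseteq P}\qquad
\frac{\Phi(P)\cap\mu\Phi\subseteq P}{\mu\Phi\subseteq P}\\[0.5em]
\frac{P\subseteq\Phi(P)}{P\subseteq\nu\Phi}\qquad
\frac{P\subseteq\Phi(P\cup\nu\Phi)}{P\subseteq\nu\Phi}\qquad
\frac{P\subseteq\Phi(P)\cup\nu\Phi}{P\subseteq\nu\Phi}
\end{gather*}
Falsity is defined as $\False\eqdef\mu(\lambda X\,X)()$, so ex falso is a case of
induction. An expression is \emph{non-computational (nc)} if neither a disjunction
nor a free predicate variable occurs in it.

\subsection{Mendler-style rules}
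\label{sub-mendler}

We call the predicate variables of $\IFP$ \emph{ordinary} and add a second supply,
the \emph{Harrop variables}. These take over the role of the auxiliary constants
$\hat X$ of~\cite{IFP}. An expression is \emph{Harrop} if it has no disjunction
and no free ordinary variable at a s.p.\ position, that is, outside all premises
of implications. For expressions of $\IFP$ this is the notion of~\cite{IFP}. Two
expressions are \emph{alike} if both are Harrop or both are non-Harrop. A bound
variable may be renamed to one of either kind, and we adopt the following
convention.
\begin{quote}
$(*)$\quad When a fixed point is written as $E=\Box(\lambda X\,Q)$, the variable
$X$ is chosen such that $X$ and $E$ are alike.
\end{quote}
Then $X$, $Q$ and $E$ are all alike.

The system $\IFPM$ results from $\IFP$ by replacing the six rules above with
\[
\frac{\Gamma,\,X\subseteq P\vdash\Phi(X)\subseteq P}
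     {\Gamma\vdash\mu\Phi\subseteq P}\;\MI
\qquad\qquad
\frac{\Gamma,\,P\subseteq X\vdash P\subseteq\Phi(X)}
     {\Gamma\vdash P\subseteq\nu\Phi}\;\MC
\]
where $X$ is not free in $\Gamma,\Phi,P$, and $X$ and the fixed point are alike.

\begin{lemma}[Monotonicity]
\label{lem-mon}
If $E$ is s.p.\ in $X_1,\ldots,X_n$, then both $\IFPM$ and $\IFP$ derive
$E[\vec P/\vec X]\subseteq E[\vec P'/\vec X]$ from the assumptions
$P_i\subseteq P_i'$.
\end{lemma}
\begin{proof}
Induction on $E$, for all $\vec X,\vec P,\vec P'$. Unless $E$ is a fixed point the
step is plain logic, since no $X_i$ occurs in the premise of an implication. Let
$E=\Box\Psi$, $\Phi=\Psi[\vec P/\vec X]$ and $\Phi'=\Psi[\vec P'/\vec X]$. By the
induction hypothesis for the body of $\Psi$, any inclusion $S\subseteq S'$ yields
$\Phi(S)\subseteq\Phi'(S')$. With (co)closure we get
\begin{align*}
Z\subseteq\mu\Phi'&\ \vdash\ \Phi(Z)\subseteq\Phi'(\mu\Phi')\subseteq\mu\Phi',\\
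\nu\Phi\subseteq Z&\ \vdash\ \nu\Phi\subseteq\Phi(\nu\Phi)\subseteq\Phi'(Z).
\end{align*}
In $\IFPM$ let $Z$ be a fresh variable of the required kind and apply $\MI$ or
$\MC$. In $\IFP$ let $Z$ be $\mu\Phi'$ or $\nu\Phi$ and apply ordinary
(co)induction.
\end{proof}

In particular $\IFP$ proves $\Phi(\Phi(\mu\Phi))\subseteq\Phi(\mu\Phi)$, and hence
by induction
\begin{equation}
\label{eq-unfold}
\Box\Phi\subseteq\Phi(\Box\Phi)
\end{equation}
for $\Box=\mu$ as well as for $\Box=\nu$.

\begin{proposition}
\label{prop-embed}
Every $\IFP(\ax)$ derivation can be transformed into an $\IFPM(\ax)$ derivation of
the same sequent.
\end{proposition}
\begin{proof}
We derive the six rules, using Lemma~\ref{lem-mon}. Given $\Phi(P)\subseteq P$,
the assumption $X\subseteq P$ yields $\Phi(X)\subseteq\Phi(P)\subseteq P$, so
$\MI$ gives ordinary induction. For the other two induction rules put
$P'=P\cap\mu\Phi$. By monotonicity and closure,
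$\Phi(P')\subseteq\Phi(P)\cap\mu\Phi$. Hence either premise implies
$\Phi(P')\subseteq P'$, and $\mu\Phi\subseteq P'\subseteq P$ follows by ordinary
induction. Coinduction is dual, with $\MC$ and $P'=P\cup\nu\Phi$.
\end{proof}

\section{Realizability}
\label{sec-realizability}

The definitions in Sects.~\ref{sub-rifp} and~\ref{sub-realizers} are those
of~\cite[Sect.~3]{IFP}.

\subsection{Programs, types and the formal system $\RIFP$}
\label{sub-rifp}

\emph{Programs} and \emph{types} are given by
\begin{align*}
M,N::={}&a\mid\Nil\mid\Left(M)\mid\Right(M)\mid\Pair(M,N)\mid\lambda a.\,M\mid M\,N\\
&\mid\caseof{M}{C_1(\vec a_1)\to N_1;\ldots;C_k(\vec a_k)\to N_k}\mid\rec\,M\mid\bot\\
\rho,\sigma::={}&\alpha\mid\one\mid\rho+\sigma\mid\rho\times\sigma\mid
\rho\Rightarrow\sigma\mid\tfix{\alpha}{\rho}
\end{align*}
where the $C_i$ are distinct constructors among $\Nil,\Left,\Right,\Pair$, and in
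$\tfix{\alpha}{\rho}$ the variable $\alpha$ does not occur to the left of an arrow.
A type is \emph{regular} if it has no subexpression
$\tfix{\alpha}{\tfix{\beta_1}{\ldots\tfix{\beta_n}{\alpha}}}$ with $n\ge0$.
The \emph{typing rules} are the usual ones for variables, sums, products and
functions, the axioms $\Theta\vdash\Nil:\one$ and $\Theta\vdash\bot:\rho$, and
\[
\frac{\Theta\vdash M:\rho[\tfix{\alpha}{\rho}/\alpha]}{\Theta\vdash M:\tfix{\alpha}{\rho}}
\qquad
\frac{\Theta\vdash M:\tfix{\alpha}{\rho}}{\Theta\vdash M:\rho[\tfix{\alpha}{\rho}/\alpha]}
\qquad
\frac{\Theta,a:\rho\vdash M\,a:\rho}{\Theta\vdash\rec\,M:\rho}
\]
The first two are called \emph{roll} and \emph{unroll}, and in the third $a$ is
not free in $M$. Typing derivations are closed under weakening, under substitution
of types for type variables, and under substitution of $\Nil$ for a variable of
type $\one$.

$\RIFP(\ax)$ is the instance of $\IFP$ that extends $\IFP(\ax)$ by a sort $\delta$
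whose terms are the programs, a sort whose terms are the types, a relation
$a:\rho$, and axioms for these. In the intended model programs denote elements of
a Scott domain and types denote subdomains. A type $\rho$ is identified with the
predicate $\lambda a\,(a:\rho)$, and $\isfun(a)$ abbreviates
$\exists b\,(a=\lambda c.\,b\,c)$. We need only the following part of the theory.
\begin{itemize}
\item[(A1)] $(\lambda a.\,M)\,b=M[b/a]$,\quad $\rec\,a=a\,(\rec\,a)$,\\
$\caseof{C(\vec b)}{\ldots;C(\vec a)\to M;\ldots}=M[\vec b/\vec a]$.
\item[(A2)] $\bot\,a=\bot$,\quad $\caseof{\bot}{\ldots}=\bot$,\quad
$\isfun(\lambda a.\,M)$.
\item[(A3)] $\bot:\alpha$,\quad
$\forall b\,(b:\alpha\to a\,b:\alpha)\to\rec\,a:\alpha$.
\item[(A4)] Apart from $\bot$, the elements of $\one$, $\alpha+\beta$,
$\alpha\times\beta$ and $\alpha\Rightarrow\beta$ are, respectively: $\Nil$; the
$\Left(a)$ and $\Right(b)$ with $a:\alpha$, $b:\beta$; the $\Pair(a,b)$ with
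$a:\alpha$, $b:\beta$; the $c$ with
$\isfun(c)\land\forall a\,(a:\alpha\to c\,a:\beta)$. (Each of these is an
equivalence with a disjunct $c=\bot$.)
\item[(A5)] $\tfix{\alpha}{\rho}\equiv\rho[\tfix{\alpha}{\rho}/\alpha]$.
\item[(A6)] $\forall\gamma\,(\beta\subseteq\gamma\to\beta\subseteq\rho[\gamma/\alpha])
\to\beta\subseteq\tfix{\alpha}{\rho}$, if $\tfix{\alpha}{\rho}$ is regular.
\item[(A7)] $\exists\beta\,\forall\gamma\,(S\subseteq\gamma\leftrightarrow
\beta\subseteq\gamma)$, for every predicate $S$ of arity $(\delta)$.
\end{itemize}
These are axioms (i)--(xvi) of~\cite[Sect.~3.4]{IFP} or immediate consequences of
them.\footnote{The formula $\isfun(\lambda a.\,M)$ is used tacitly in~\cite{IFP},
for the typing of abstractions. To avoid it, read every abstraction
$\lambda a.\,M$ below as $\lambda c.\,(\lambda a.\,M)\,c$. This program satisfies
$\isfun$ by definition and obeys the same typing rule and the same equation (A1).}
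In particular, (A6) is a weakening of axiom (xi) and (A7) is axiom (xvi).

From now on $\ax$ is a set of nc axioms, and \emph{provable} means provable in
$\RIFP(\ax)$ from $\ax$ and (A1)--(A7). Such proofs are closed under substitution
of programs, types and predicates for free variables, because the rules and the
axiom schemata are.

\emph{Remark\/}. Of Scott induction, axiom (viii), we use only the instance in
(A3), which is true because subdomains are closed under suprema of chains. The
side condition printed for (viii) is too liberal: it admits the predicate
$\lambda b\,(b=\rec\,a\to\Nil=\bot)$, which for $a=\lambda b.\,\Pair(\Nil,b)$ leads
to $\Nil=\bot$. Our proof is unaffected by any repair of that condition which
keeps (A3).

\begin{lemma}
\label{lem-typing}
If $\Theta\vdash M:\rho$ by the typing rules, then $M:\rho$ is provable from
$\Theta$.
\end{lemma}
\begin{proof}
Induction on the typing derivation. For constructors and abstractions use (A4),
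with (A1) and (A2) for the latter. For $\mathbf{case}$ and application, (A4) says
that the main argument is either of the expected form, and then (A1) or (A4)
applies, or is $\bot$, and then the result is $\bot$ by (A2). For $\bot$ and
$\rec$ use (A3), and for roll and unroll use (A5).
\end{proof}

\subsection{Types and realizers of expressions}
\label{sub-realizers}

Every ordinary variable $X$ of arity $(\vec\iota)$ comes with a type variable
$\alpha_X$ and an $\RIFP$ predicate variable $\tilde X$ of arity
$(\vec\iota,\delta)$. Harrop variables are regarded as predicate variables of
$\RIFP$ too. An expression $E$ has a type $\tau(E)$ and a realizability predicate
$\rea(E)$ with an additional argument of sort $\delta$. We write $a\re A$ for
$\rea(A)(a)$.

If $E$ is \emph{Harrop}, then $\tau(E)=\one$ and
$\rea(E)=\lambda(\vec x,a)\,(a=\Nil\land\reah(E)(\vec x))$. Here $\reah$ leaves
equations, predicate constants and Harrop variables unchanged, commutes with
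$\land$, $\Diamond$, abstraction and application, and satisfies
\[\reah(A\to B)=(\exists a\,(a\re A))\to\reah(B),\qquad
\reah(\Box(\lambda X\,Q))=\Box(\lambda X\,\reah(Q)).\]

If $E$ is \emph{non-Harrop}, then $\tau(E)$ and $\rea(E)$ are as follows. A
superscript $\mathrm h$ marks a Harrop formula, and unmarked arguments of $\land$
and $\to$ are non-Harrop.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
E&\tau(E)&c\re E\\\hline
P(\vec t)&\tau(P)&\rea(P)(\vec t,c)\\
\Diamond x\,A&\tau(A)&\Diamond x\,(c\re A)\\
A\lor B&\tau(A)+\tau(B)&\exists a\,(c=\Left(a)\land a\re A)\\
&&\quad\lor\ \exists b\,(c=\Right(b)\land b\re B)\\
A\land B&\tau(A)\times\tau(B)&\exists a,b\,(c=\Pair(a,b)\land a\re A\land b\re B)\\
A\land B^{\mathrm h}&\tau(A)&c\re A\land\reah(B)\\
A^{\mathrm h}\land B&\tau(B)&\reah(A)\land c\re B\\
A\to B&\tau(A)\Rightarrow\tau(B)&c:\tau(E)\land\forall a\,(a\re A\to c\,a\re B)\\
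A^{\mathrm h}\to B&\tau(B)&c:\tau(E)\land(\reah(A)\to c\re B)\\[0.5em]
E&\tau(E)&\rea(E)\\\hline
X&\alpha_X&\tilde X\\
\lambda\vec x\,A&\tau(A)&\lambda(\vec x,a)\,(a\re A)\\
\Box(\lambda X\,Q)&\tfix{\alpha_X}{\tau(Q)}&
\Box(\lambda\tilde X\,\rea(Q)[\tau(E)/\alpha_X])
\end{array}
\]
The clauses for fixed points rely on convention $(*)$. They are well formed since
all clauses preserve strict positivity. Substituting terms for object variables
leaves $\tau$ unchanged and commutes with $\rea$ and $\reah$.

\begin{lemma}
\label{lem-syntax}
\begin{itemize}
\item[(a)] Let $X$ and $P$ be alike. Put
$\theta=[\rea(P)/\tilde X,\tau(P)/\alpha_X]$ if they are non-Harrop and
$\theta=[\reah(P)/X]$ if they are Harrop. Then $E[P/X]$ and $E$ are alike,
$\tau(E[P/X])=\tau(E)\theta$, $\rea(E[P/X])=\rea(E)\theta$, and for Harrop $E$
also $\reah(E[P/X])=\reah(E)\theta$.
\item[(b)] $\tau(E)$ is regular.
\item[(c)] If $E$ is nc, then $\reah(E)\equiv E$ is provable.
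\end{itemize}
\end{lemma}
\begin{proof}
(a) The substitution does not change which subexpressions are Harrop. Hence the
same defining clauses apply on both sides, and the equations follow by induction
on $E$. For a non-Harrop $E=\Box(\lambda Y\,Q)$ with $Y$ fresh, the step is
$\rea(Q)\theta[\tau(E)\theta/\alpha_Y]=\rea(Q)[\tau(E)/\alpha_Y]\theta$.

(b) The type of a non-Harrop expression contains $+$ or a free type variable,
coming from the s.p.\ disjunction or variable that makes it non-Harrop. Every
$\mathbf{fix}$-subexpression of $\tau(E)$ is such a type, whereas the excluded
types contain neither.

(c) Induction on $E$, allowing free Harrop variables. All subexpressions are
Harrop, so for a premise $A$ the formula $\exists a\,(a\re A)$ is equivalent to
$\reah(A)$. Equivalent operators have equivalent fixed points, by (co)closure and
(co)induction.
\end{proof}

\subsection{Realizers are typed}
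\label{sub-typed}

We write $a\fits E$ for $a=\Nil$ if $E$ is Harrop, and for $a:\tau(E)$ otherwise.
The \emph{type correctness assumption} for an ordinary variable $X$ is
\[\TC(X)\eqdef\forall\vec x,a\,(\tilde X(\vec x,a)\to a:\alpha_X),\]
and $\TC$ is the set of all these formulas.

\begin{lemma}
\label{lem-typed}
$\rea(E)(\vec x,a)\to a\fits E$ is provable from $\TC$.
\end{lemma}
\begin{proof}
For Harrop $E$ this holds by definition. Let
\[|E|\eqdef\lambda a\,(a:\tau(E)\lor\exists\vec x\,\rea(E)(\vec x,a)).\]
We show the following by induction on $E$. The lemma is the case $n=0$.
\begin{quote}
Let $E$ be s.p.\ in the ordinary variables $X_1,\ldots,X_n$ and let $\theta$
replace each $\alpha_{X_i}$ by a fresh $\gamma_i$. Then $|E|\subseteq\tau(E)\theta$
is provable from the inclusions $|X_i|\subseteq\gamma_i$ and $\TC(Y)$ for the
remaining variables $Y$.
\end{quote}
If $E$ is Harrop use $\Nil:\one$, and if $E$ is an ordinary variable use the
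assumptions. If $E$ is an application, an abstraction, a quantification, or a
conjunction with one Harrop part, then $E$ has the type of its non-Harrop part
$E'$ and every element of $|E|$ lies in an instance of $|E'|$. If $E$ is $A\lor B$
or any other conjunction $A\land B$, every element of $|E|$ is $\bot$ or a
constructor applied to elements of $|A|$ and $|B|$, and (A4) applies. If $E$ is
$A\to B$, then $|E|\equiv\tau(E)$ by definition. Moreover
$\tau(A)\theta=\tau(A)$ by strict positivity and $\tau(B)\subseteq\tau(B)\theta$ by
the induction hypothesis, so $\tau(E)\subseteq\tau(E)\theta$ by (A4).

Finally let $E=\Box(\lambda Y\,Q)$ and $\eta=[\rea(E)/\tilde Y,\tau(E)/\alpha_Y]$.
By (A5) and (\ref{eq-unfold}), applied in $\RIFP$, we have $|E|\subseteq|Q|\eta$.
By (A7) there is a least type $\beta$ containing $|E|$. Let
$\gamma\supseteq\beta$. Take the induction hypothesis for $Q$ and
$X_1,\ldots,X_n,Y$, with $\gamma$ for $\alpha_Y$, and apply $\eta$ to it. The
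assumption $|Y|\subseteq\gamma$ turns into $|E|\subseteq\gamma$, which holds. Hence
\[|E|\subseteq|Q|\eta\subseteq\tau(Q)\theta[\gamma/\alpha_Y],\]
and so $\beta\subseteq\tau(Q)\theta[\gamma/\alpha_Y]$. Now (A6) and
Lemma~\ref{lem-syntax}~(b) give
$|E|\subseteq\beta\subseteq\tfix{\alpha_Y}{\tau(Q)\theta}=\tau(E)\theta$.
\end{proof}

\subsection{A uniform notation for implication}
\label{sub-uniform}

Relative to an implication $A\to B$, which will be clear from the context, we
define application $M\cdot N$ and abstraction $\Lambda a.\,M$ by
\[
\begin{array}{l|l|l}
&M\cdot N&\Lambda a.\,M\\\hline
\text{$A$ and $B$ non-Harrop}&M\,N&\lambda a.\,M\\
\text{$A$ Harrop, $B$ non-Harrop}&M&M[\Nil/a]\\
\text{$B$ Harrop}&M&\Nil
\end{array}
\]

\begin{lemma}
\label{lem-uniform}
The typing rules for application and abstraction hold for $\cdot$ and $\Lambda$,
with argument type $\tau(A)$, result type $\tau(B)$ and function type
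$\tau(A\to B)$. Moreover, the following are provable for all formulas $A,B$.
\begin{itemize}
\item[(a)] If $a\fits A$ and $M\fits B$, then $(\Lambda a.\,M)\cdot a=M$.
\item[(b)] If $c\fits(A\to B)$ and $a\fits A$, then $c\cdot a\fits B$.
\item[(c)] $c\re(A\to B)\ \leftrightarrow\
c\fits(A\to B)\land\forall a\,(a\re A\to c\cdot a\re B)$.
\item[(d)] $c\re\Diamond x\,A\ \leftrightarrow\ \Diamond x\,(c\re A)$.
\end{itemize}
\end{lemma}
\begin{proof}
In the first row of the table, the typing rules and (a)--(c) are the usual rules,
(A1), Lemma~\ref{lem-typing} and the definition of realizability. In the second
row $\tau(A)=\one$ and $\tau(A\to B)=\tau(B)$, while $a\fits A$ means $a=\Nil$ and
$a\re A$ means $a=\Nil\land\reah(A)$. In the third row
$\tau(A\to B)=\tau(B)=\one$, both $\fits B$ and $\fits(A\to B)$ mean equality with
$\Nil$, and both sides of (c) say $c=\Nil\land\forall a\,(a\re A\to\reah(B))$.
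Part (d) is the definition if $A$ is non-Harrop, and otherwise moves the conjunct
$c=\Nil$ across the quantifier.
\end{proof}

\section{Soundness}
\label{sec-soundness}

We can now state the theorem of Berger and Tsuiki~\cite[Thm.~2]{IFP}.

\begin{theorem}[Soundness]
\label{thm-soundness}
Let $\ax$ consist of nc formulas, $\Gamma$ of Harrop formulas and $\Delta$ of
non-Harrop formulas. Every $\IFP(\ax)$ derivation of $A$ from $\Gamma,\Delta$
yields a program $M$, with free variables among $\vec u$, such that
\begin{itemize}
\item[(i)] $\vec u:\tau(\Delta)\vdash M:\tau(A)$ is derivable by the typing rules;
\item[(ii)] $\RIFP(\ax)$ proves $M\re A$ from $\reah(\Gamma)$, $\vec u\re\Delta$,
and $\TC(X)$ for the predicate variables $X$ free in $\Gamma,\Delta,A$.
\end{itemize}
In particular, a derivation of a closed formula $A$ without assumptions yields a
closed program $M:\tau(A)$ such that $\RIFP(\ax)$ proves $M\re A$.
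\end{theorem}

We prove the theorem in Sect.~\ref{sub-proof} and look at the resulting programs
in Sect.~\ref{sub-pe}.

\subsection{Proof of the Soundness Theorem}
\label{sub-proof}

Until the last step Harrop and non-Harrop assumptions are treated in the same way.
Let $\Gamma$ be any list of formulas, labelled with distinct program variables
$\vec v$. We say that $M$ \emph{realizes} the sequent $\Gamma\vdash A$ if
$\vec v:\tau(\Gamma)\vdash M:\tau(A)$ by the typing rules and $M\re A$ is provable
from $\vec v\re\Gamma$ and $\TC$. By Lemmas~\ref{lem-typed} and~\ref{lem-typing}:
\begin{quote}
$(\dagger)$\quad If $\vec v:\tau(\Gamma)\vdash N:\rho$ by the typing rules, then
$N:\rho$ is provable from $\vec v\re\Gamma$ and $\TC$.
\end{quote}

The next lemma is the core of the proof. It covers $\MI$ and $\MC$ together.

\begin{lemma}
\label{lem-rec}
Let $E=\Box(\lambda X\,Q)$, where $X$ is not free in $\Gamma,P$. Write $F(S)$ for
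$S\subseteq P$ if $\Box=\mu$ and for $P\subseteq S$ if $\Box=\nu$. If $M$ realizes
$\Gamma,u:F(X)\vdash F(Q)$, then
\[f\eqdef\rec\,(\lambda u.\,\Lambda a.\,M\cdot a)\qquad\text{($a$ fresh)}\]
realizes $\Gamma\vdash F(E)$.
\end{lemma}
\begin{proof}
Since $X$, $Q$ and $E$ are alike, the implications in $F(X)$, $F(Q)$ and $F(E)$
determine the same operations $\cdot$ and $\Lambda$. Let $\rho=\tau(E)$.

\emph{Typing\/}.
Substitute $\rho$ for $\alpha_X$ in the typing of $M$. (For Harrop $E$ there is
nothing to substitute, and nothing to roll or unroll.) Then $u$ has the type
$\tau(F(E))$, and $M$ has the same type except that $\rho$ is unfolded once. By
unrolling $a$ if $\Box=\mu$, and rolling $M\cdot a$ if $\Box=\nu$, we give
$\Lambda a.\,M\cdot a$ the type $\tau(F(E))$. Hence
$\vec v:\tau(\Gamma)\vdash f:\tau(F(E))$.

\emph{Correctness\/}.
We argue in $\RIFP$ from $\vec v\re\Gamma$ and $\TC$. Put $N=M[f/u]$. By (A1),
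\begin{equation}
\label{eq-f}
f=\Lambda a.\,N\cdot a.
\end{equation}
Furthermore $f\fits F(E)$, by (\ref{eq-f}) if $F(E)$ is Harrop and by $(\dagger)$
otherwise.

Call a predicate $K$ of the arity of $\rea(E)$ \emph{typed} if $K(\vec x,a)$
implies $a\fits E$. To interpret $X$ by a typed $K$ we use the substitution
\[
\eta=\begin{cases}
[K/\tilde X,\ \rho/\alpha_X]&\text{if $X$ is ordinary,}\\
[\lambda\vec x\,K(\vec x,\Nil)/X]&\text{if $X$ is Harrop,}
\end{cases}
\]
and we put $K^+\eqdef\rea(Q)\eta$. In both cases $\rea(X)\eta\equiv K$, the
formula $(f\fits F(X))\eta$ is $f\fits F(E)$, and the assumptions $\TC$ remain
true under $\eta$. The formulas $\vec v\re\Gamma$ and the predicate $\rea(P)$ are
not affected. This gives three facts about every typed $K$.
\begin{itemize}
\item[(I)] $K^+$ is typed. This is Lemma~\ref{lem-typed} for $Q$ under $\eta$,
together with (A5).
\item[(II)] If $(f\re F(X))\eta$, then $(N\re F(Q))\eta$. This is the hypothesis on
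$M$ under $\eta$ and $[f/u]$.
\item[(III)] For $\Box=\mu$, $K^+\subseteq K$ implies $\rea(E)\subseteq K$. For
$\Box=\nu$, $K\subseteq K^+$ implies $K\subseteq\rea(E)$. This is (co)induction in
$\RIFP$ for the fixed point $\rea(E)$ or, if $E$ is Harrop, for $\reah(E)$ and the
predicate $\lambda\vec x\,K(\vec x,\Nil)$.
\end{itemize}
It remains to choose $K$ so that the premise of (II) holds by definition.
Realizability of inclusions is unfolded by Lemma~\ref{lem-uniform}~(c,d).

\emph{Case $\Box=\mu$\/}. Let
\[K(\vec x,a)\eqdef a\fits E\ \land\ f\cdot a\re P(\vec x).\]
Then $K$ is typed and $(f\re X\subseteq P)\eta$ holds. Assume $K^+(\vec x,a)$. We
get $a\fits E$ from (I) and $N\cdot a\re P(\vec x)$ from (II). Thus
$N\cdot a\fits P$ by Lemma~\ref{lem-typed}, and $f\cdot a=N\cdot a$ by (\ref{eq-f})
and Lemma~\ref{lem-uniform}~(a). Therefore $K(\vec x,a)$. By (III),
$\rea(E)\subseteq K$, so $f\re E\subseteq P$.

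\emph{Case $\Box=\nu$\/}. Let
\[K(\vec x,b)\eqdef\exists a\,(a\re P(\vec x)\ \land\ b=f\cdot a).\]
Then $K$ is typed, by Lemmas~\ref{lem-typed} and~\ref{lem-uniform}~(b), and
$(f\re P\subseteq X)\eta$ holds. Assume $a\re P(\vec x)$. We get $a\fits P$ from
Lemma~\ref{lem-typed} and $K^+(\vec x,N\cdot a)$ from (II). Thus $N\cdot a\fits E$
by (I), and $f\cdot a=N\cdot a$ as before. Therefore $K\subseteq K^+$. By (III),
$K\subseteq\rea(E)$, so $f\re P\subseteq E$.
\end{proof}

\begin{proposition}
\label{prop-sound}
From an $\IFPM(\ax)$ derivation of a sequent one obtains a program that realizes
it.
\end{proposition}
\begin{proof}
Structural induction on the derivation. We write $M,N,N'$ for the programs
obtained from the premises, in their order. Typings are immediate from the typing
rules and Lemma~\ref{lem-uniform}.

\emph{Assumptions, axioms, equality\/}. An assumption is realized by its label.
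Axioms in $\ax$ and reflexivity are realized by $\Nil$, by
Lemma~\ref{lem-syntax}~(c). The congruence rule keeps the realizer of
$A[s/x]$, since any realizer of the other premise proves $s=t$.

\emph{Implication\/}. Elimination is realized by $M\cdot N$, by
Lemma~\ref{lem-uniform}~(c). For introduction let $M$ realize
$\Gamma,a:A\vdash B$. Then $\Lambda a.\,M\fits(A\to B)$, by definition if $B$ is
Harrop and by $(\dagger)$ otherwise. If $a\re A$, then $M\re B$, and
$(\Lambda a.\,M)\cdot a=M$ by Lemmas~\ref{lem-typed} and~\ref{lem-uniform}~(a).
Hence $\Lambda a.\,M$ realizes $\Gamma\vdash A\to B$ by
Lemma~\ref{lem-uniform}~(c).

\emph{Conjunction\/}. For introduction take $M$ if $B$ is Harrop, $N$ if only $A$
is Harrop, and $\Pair(M,N)$ otherwise. For the elimination that concludes $A$ take
$\Nil$ if $A$ is Harrop, $M$ if only $B$ is Harrop, and
$\caseof{M}{\Pair(a,b)\to a}$ otherwise. The other elimination is symmetric.
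Correctness holds by definition and (A1).

\emph{Disjunction\/}. Take $\Left(M)$ and $\Right(M)$ for introduction, and
\[\caseof{M}{\Left(a)\to N\cdot a;\ \Right(b)\to N'\cdot b}\]
for elimination, which is correct by (A1) and Lemma~\ref{lem-uniform}~(c).

\emph{Quantifiers\/}. By Lemma~\ref{lem-uniform}~(c,d), $\exists$-elimination is
realized by $N\cdot M$ and the other three rules by $M$. The eigenvariable
conditions carry over, since programs and the formulas in $\TC$ have no free
object variables of $\IFP$.

\emph{Closure and coclosure\/}. Let $\Phi=\lambda X\,Q$ and $E=\Box\Phi$. If $E$ is
non-Harrop, Lemma~\ref{lem-syntax}~(a) shows that $\tau(\Phi(E))$ is the unfolding
of the type $\tau(E)$ and that $\rea(\Phi(E))$ is the unfolding of the fixed point
$\rea(E)$. If $E$ is Harrop, both types are $\one$ and $\reah(\Phi(E))$ is the
unfolding of $\reah(E)$. Hence, by (un)rolling and (co)closure in $\RIFP$, the
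variable $a$ realizes
\[\Gamma,a:\Phi(E)(\vec x)\vdash E(\vec x)\quad(\Box=\mu),\qquad
\Gamma,a:E(\vec x)\vdash\Phi(E)(\vec x)\quad(\Box=\nu).\]
By the cases for $\to$ and $\forall$, the axiom is realized by $\Lambda a.\,a$.

\emph{$\MI$ and $\MC$\/}. Rename the bound variable of $\Phi$ to the eigenvariable
$X$. This conforms to $(*)$ by the side condition of the rules, so
Lemma~\ref{lem-rec} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-soundness}]
By Propositions~\ref{prop-embed} and~\ref{prop-sound} some program realizes
$\Gamma,\Delta\vdash A$. Let $M$ result from it by substituting $\Nil$ for the
labels of $\Gamma$. These labels have type $\one$, so (i) holds, and the free
variables of $M$ are among the labels $\vec u$ of $\Delta$. For $B\in\Gamma$ the
assumption $\Nil\re B$ is equivalent to $\reah(B)$. If the proof of $M\re A$ uses
$\TC(Y)$ for a variable $Y$ not free in $\Gamma,\Delta,A$, substitute
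$\lambda(\vec x,a)\,\False$ for $\tilde Y$. This makes $\TC(Y)$ provable and
changes neither the other assumptions nor the conclusion. Thus (ii) holds.
\end{proof}

\subsection{Program extraction}
\label{sub-pe}

Propositions~\ref{prop-embed} and~\ref{prop-sound} describe an algorithm. For
ordinary induction and coinduction it produces recursions of the familiar form.
Suppose that the fixed point and $P$ are non-Harrop and that $s$ realizes the
premise. Let $m[u]$ be the program extracted from Lemma~\ref{lem-mon}, where $u$
labels the assumed inclusion. The program $M$ in Lemma~\ref{lem-rec} composes $s$
and $m[u]$, so equation (\ref{eq-f}) gives
\[f\,a=s\,(m[f]\,a)\quad\text{for induction},\qquad
f\,a=m[f]\,(s\,a)\quad\text{for coinduction}.\]
The Harrop cases arise from the same program through the table in
Sect.~\ref{sub-uniform}. For example, induction on a Harrop fixed point with a
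non-Harrop $P$, which includes wellfounded induction, gives the recursion
$f=M[f/u]$.

\emph{Remark\/}. For the strong and half-strong rules we obtain the programs
belonging to their derivations in Proposition~\ref{prop-embed}. In~\cite{IFP} more
economical realizers are given for some instances of these rules. They are not
part of Theorem~\ref{thm-soundness} and we have not reproduced them.

\section{Conclusion}
\label{sec-conclusion}

We proved the Soundness Theorem for $\IFP$ by a structural induction on
Mendler-style derivations. The treatment of induction and coinduction consists of
one program and two choices of a predicate $K$ (Lemma~\ref{lem-rec}). The
interpretation only ever meets substitutions of a predicate for a variable of the
same kind, with which it commutes. Substitutions of Harrop for non-Harrop
predicates, and conversely, are confined to Sect.~\ref{sub-mendler}, where there
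are no realizers and the difference does not matter. It would be interesting to
see whether the same separation shortens the soundness proof for the concurrent
extension of $\IFP$ in~\cite{BergerTsuiki22}.

\end{document}
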